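\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pstar}{Push-\textasteriskcentered}

\title{\Pstar\ is PSPACE-complete, and the verification of\\ motion planning constructions by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \Pstar, an agent on a grid of movable blocks may push any number of blocks at once and must reach a goal cell.
The problem was shown to be NP-hard in 2000, and its exact complexity was left open by the recent proofs that Push-1 is PSPACE-complete.
We prove that \Pstar\ is PSPACE-complete.
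Block pushing is therefore PSPACE-complete without fixed blocks at every pushing strength, finite or infinite.

A thick mass of blocks is not a wall in \Pstar, so the proof cannot isolate gadgets from one another.
It rests on two other ideas.
First, the computation is carried by a few empty cells, which the agent relays between distant rows and columns.
Second, a final checking phase counts the empty cells in chosen rows and columns.
Arguing backward in time, we show that these counts exclude any earlier cheating.
\end{abstract}

\section{Introduction}

In a problem of the \emph{Push} family, an agent stands in a rectangular grid, some of whose cells hold unit blocks, and must walk to a goal cell.
It may shove a line of blocks forward by one step if the cell beyond the line is empty.
Nothing can leave the grid.
In Push-$k$ the line may contain at most $k$ blocks, and in \Pstar\ it may contain any number.
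The suffix F means that some blocks may be declared fixed.

All of these problems are in PSPACE by Savitch's theorem~\cite{savitch}.
Bremner, O'Rourke, and Shermer~\cite{bos} proved hardness for \Pstar F, and Demaine, Hearn, and Hoffmann~\cite{dhh} proved it for Push-$k$F with $k\ge2$.
Ani et al.~\cite{ani} handled Push-1F, and Push-$k$ for $k\ge 2$.
Most recently, DeStefano and Liang~\cite{dl} and, independently, the MIT Hardness Group~\cite{mit} proved that Push-1 is PSPACE-complete.
For \Pstar, the best lower bound we are aware of is Hoffmann's NP-hardness result~\cite{hoffmann,ddho}.
DeStefano and Liang identify it as the last open case and record the conjecture that it is NP-complete.
We show that this conjecture is false unless $\mathrm{NP}=\mathrm{PSPACE}$.

\begin{theorem}\label{thm:main}
\Pstar\ is PSPACE-complete. Hence, together with \cite{ani,dl,mit}, Push-$k$ is PSPACE-complete for every $k\in\{1,2,\ldots\}\cup\{*\}$.
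\end{theorem}

For finite $k$, a large square of blocks can never move, and the known proofs use such squares to wall off their gadgets.
In \Pstar, two empty cells in one row or column can interact at any distance.
The agent can tunnel, dismantle one part of a construction to get through another, and repair the damage afterward.
Most of our work goes into showing that it cannot complete the repair.

We borrow three ideas.
Forcing a check at the end of the puzzle comes from the checkable gadgets of~\cite{ani}, as used in~\cite{dl,mit}.
Limiting the agent by the number of empty cells in each row and column is the method of Hoffmann~\cite{hoffmann}.
Letting gadgets exchange material, and not only the agent, is a feature of~\cite{dl}.
Our reduction is from a form of Subway Shuffle studied in~\cite{dbo,rush,chess}.

In Section~\ref{s:frame}, we describe moves in terms of empty cells and introduce the token networks that we simulate.
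In Section~\ref{s:verif}, we build a checker that verifies row and column counts.
In Section~\ref{s:proof}, we give the construction and prove Theorem~\ref{thm:main}.

\section{Holes, streets, and token networks}\label{s:frame}

\begin{definition}[Configuration and move]
A \emph{configuration} is a finite set of cells of $\mathbb Z^2$, called \emph{holes}, with the agent on one of them. Every other cell holds a block.
From $p$, the agent may move in a cardinal direction $d$ if the ray $p+d,p+2d,\ldots$ contains a hole.
The nearest such hole $q$ is \emph{pulled} to $p+d$, and the agent steps onto it.
If $q\ne p+d$, the move \emph{creates} a hole at $p+d$ and \emph{removes} the hole at $q$.
A sequence of moves is a \emph{run}.
\end{definition}

This is the \Pstar\ rule, since the blocks between $p$ and $q$ advance by one cell.
Holes never leave their bounding box, which we take as the board.
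Note that a hole is only ever created under the agent.

\begin{definition}[Streets]
A set of \emph{streets} is a finite set of complete rows and columns, no two of them parallel and adjacent.
A \emph{crossing} is a cell on two streets.
A \emph{gap} is the part of a street between consecutive crossings, and its \emph{length} is their distance.
The agent \emph{traverses} a gap when it goes from one end to the other without visiting a crossing in between.
\end{definition}

The first lemma is our substitute for walls.

\begin{lemma}\label{lem:streets}
If all holes lie on streets at the end of a run, then every move of the run is along a street.
\end{lemma}
\begin{proof}
Suppose all holes lie on streets after a move from $p$ to $p+d$.
Both cells are holes.
If the line through them were not a street, they would lie on adjacent parallel streets.
So the move is along a street, and the pulled hole came from that street.
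Hence all holes lay on streets before the move. Now use backward induction.
\end{proof}

\begin{lemma}\label{lem:gaps}
Consider a run that starts at a crossing and moves only along streets.
\begin{enumerate}
\item[(a)] At the end of a traversal, every cell of the gap, including both ends, is a hole. A move that creates a hole at a crossing completes a traversal.
\item[(b)] Let $R$ be the ray of a street strictly beyond a crossing $z$, and suppose the agent starts off $R$.
The number of holes on $R$ does not increase before the agent visits a crossing on $R$.
If that first visit is a traversal from $z$, then the initial number of holes on $R$ was at least the length of the gap.
\end{enumerate}
\end{lemma}
\begin{proof}
The cells between the agent and the last crossing it visited, inclusive, are all holes: a step back finds an adjacent hole, and a step forward pulls a hole from further ahead. Both parts follow.
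\end{proof}

The next lemma does not assume streets. It lets us force a path by supplying just enough holes.

\begin{lemma}[Tight ascent]\label{lem:ascent}
Let $Z$ consist of the cells above row $y_0$ in an interval of columns.
Consider a run that starts outside $Z$, with at most $q$ holes in $Z$, and ends when the agent first visits row $y_0+q$ of $Z$.
Call the highest row visited in $Z$ the \emph{front} (initially $y_0$), and suppose the agent never enters $Z$ from the side above the front.
\begin{enumerate}
\item[(a)] $Z$ starts with exactly $q$ holes. Each is first pulled by a northward move that advances the front, and lies above the front until then.
\item[(b)] Suppose the front enters row $y$ in column $c$ and leaves it in column $c'\neq c$, and meanwhile the agent does not enter $Z$ in row $y$ from the side of $c'$.
Then at least $|c-c'|$ holes are pulled along row $y$ from outside $Z$, on the side of $c'$.
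\end{enumerate}
\end{lemma}
\begin{proof}
No hole is created in $Z$ above the front, and each of the $q$ advances uses up a hole there. This gives (a).
So within $Z$, all holes of the front row are at cells already visited, and no vertical move visits a new cell of that row.
Each step that extends the visited part of the row toward $c'$ must therefore pull a hole from outside $Z$.
\end{proof}

\paragraph{Token networks}
The agent in our construction will be free to walk everywhere that matters. The puzzle lies in moving spare holes, and the following model describes how they move.

\begin{definition}[Network]
A \emph{network} is a graph whose vertices are called \emph{buses} and whose edges are called \emph{links}.
Each link is \emph{free}, \emph{toll}, or \emph{pair}, and pair links are directed.
A state puts a number of \emph{tokens} on each bus and link. One token at a time may move:
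\begin{enumerate}
\item[(M1)] from a link to either of its ends;
\item[(M2)] from a bus to an incident nonempty link, provided that for a toll link the bus holds at least two tokens;
\item[(M3)] from the tail of a pair link to that link, provided the tail holds at least two tokens.
\end{enumerate}
Initially, pair links are empty and every other link holds one token, its \emph{anchor}.
A state is \emph{intact} if no free or toll link is empty.
\end{definition}

An empty free or toll link stays empty, so every state preceding an intact state is intact.
A \emph{transfer} is one of three short sequences of moves: one token crosses a free link; one token crosses a toll link from a bus holding two; or two tokens cross a pair link from tail to head.

Our geometry allows only certain links.
Given $k$ and $m\ge 2$, let $\rho(j)=j$ for even $j$ and $\rho(j)=j+2m$ for odd $j$.
A network is \emph{helical} if its buses are integers in $[2,k-1]$ and each link $\{i,j\}$ is either \emph{lower}, meaning $|i-j|=1$, or \emph{upper}, meaning $|\rho(i)-\rho(j)|=1$.
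There is at most one link between two buses, and each pair link must be upper and directed toward smaller $\rho$.

\paragraph{Subway Shuffle}
An instance is a planar directed graph of maximum degree three, with edges colored $1$ or $2$ and one designated \emph{target} edge.
Every vertex but one holds a piece colored $1$ or $2$.
A move slides a piece into the empty vertex along an edge of the same color, in the direction of the edge, and then reverses that edge.
Deciding whether some sequence of moves uses the target edge is PSPACE-complete.
This form is stated in~\cite[Section~1.2]{chess} and is adapted from~\cite[Theorem~3.1]{rush}.
Every move can be undone by the next one.

\begin{lemma}\label{lem:net}
From a Subway Shuffle instance one can compute in polynomial time a helical network, an initial state, a final state, and two free links $f,g$, with the following properties.
\begin{enumerate}
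\item[(a)] If the instance is solvable, the final state is reached by transfers, followed by moving one token onto $f$ and one onto $g$. No bus ever holds more than two tokens on the way.
\item[(b)] If an intact state with two tokens on each of $f$ and $g$ is reachable, the instance is solvable.
\item[(c)] In a reachable intact state, no end of a nonempty pair link holds two or more tokens.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{region} is a component of the free links, and a \emph{switch} is a maximal set of regions connected by pair links, together with those links.
In this proof we do not count anchors.
Each switch starts with one token, its \emph{resident}, and there is one further token, the \emph{courier}.

\emph{The network.}
A vertex $w$ becomes a switch with regions $w_1,w_2$, joined by pair links in both directions.
Its resident lies in the region given by the color of its piece.
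At the empty vertex, the resident and courier both lie in $w_1$.
A non-target edge $wx$ of color $c$ becomes a switch of the same shape, with a toll link from one region to $w_c$ and from the other to $x_c$.
Its resident starts on the side of the head.

Let the target edge have color $c$, tail $a$, and head $b$.
Add a region $b_3$, joined to $b_c$ by pair links in both directions.
Add two switches with single pair links $F\to F'$ and $G\to G'$, and with residents in $F$ and $G$.
Add toll links $b_3F$, $F'a_c$, $a_cG$, and $G'b_3$.
Let $f$ and $g$ be free links in $F'$ and $G'$.
The final state is the initial one, with the residents of $F$ and $G$ moved onto $f$ and $g$.

\emph{Behavior.}
For (a), play the Subway Shuffle solution up to its first use of the target edge, with the courier marking the empty vertex.
Send the courier around $b_3,F,F',a_c,G,G',b_3$, and undo the Subway Shuffle moves.

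In an intact run, a token can enter a toll link, or an empty pair link, only from a region holding two tokens.
So every switch holds one token, which lies in a region, except that one switch may hold two.
This gives (c).
When the courier leaves a switch, the resident stays in the region it left from.
If the courier enters a region without the resident, no token can ever change region again, and we say the run is \emph{stuck}.
Thus, until the courier leaves $F'$ or $G'$ by a toll link or the run is stuck, each trip between vertex switches either changes nothing or performs a legal Subway Shuffle move.

Suppose $F'$ and $G'$ both end up with a token.
At most one of their switches holds the courier, so at some time the courier left $F'$ or $G'$ by a toll link. Consider the first such time.
If it left $G'$, then it came through $a_c$, so the resident of $b$ is not in $b_3$.
The courier can then only return to $G'$ or get stuck in $b_3$, and $F'$ stays empty.
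Hence it left $F'$, having come from $b_3$ while $b$ was the empty vertex.
To put a token in $G'$, it must now enter $a_c$ without getting stuck.
So $a$ holds a piece of color $c$, and the target edge can be used. This proves (b).

\emph{Layout.}
The graph of regions is planar, because the edges of each color are consecutive around a vertex of degree at most three.
Expanding regions into trees of free links, each with at least one link, makes it simple with maximum degree three.
It then has an orthogonal drawing in a grid of polynomial size~\cite{tamassia}.
The points $(\ell,p)$ with $\ell\ge2$, $0\le p<2m$, and $\ell\equiv p\pmod 2$, with $(\ell,p)$ adjacent to $(\ell+1,p\pm1)$, form a rotated square grid.
Number them by $j=p+2m\lfloor\ell/2\rfloor$.
Edges from level $\ell$ to level $\ell+1$ are lower for even $\ell$ and upper for odd $\ell$, and along an upper edge $\rho$ decreases when $p$ does.
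Scale the drawing by a constant and place it in this grid.
In each path, let one edge have the kind of the original link and make the others free.
For a pair link, first add a square detour of side two.
The path then has two consecutive steps in one direction that decrease $p$, and one of them is upper.
\end{proof}

\section{Verification by counting}\label{s:verif}

Lemma~\ref{lem:streets} is useful only if we can force all holes to end on streets.
This section attaches a checker that does so.
It seals the agent out of the original configuration and makes it pull prescribed numbers of holes out of each line.

\begin{lemma}[Row checker]\label{lem:checker}
Let $X$ be a configuration with $N$ holes and bounding box $[2,w]\times[0,h]$, in which $e=(2,0)$ is the only hole of row $0$.
Let $a_1,\ldots,a_h\ge0$ have sum at most $N$.
In polynomial time one can add holes in the half-plane $x\le1$ to obtain a configuration $X^+$ as follows.
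The northwest corner $e^+$ of its bounding box is the only hole of its westmost column, and:
\begin{enumerate}
\item[(a)] If a run of $X$ ends at $e$ with a hole set $C$ having at least $a_y$ holes in each row $y$, then a run of $X^+$ ends at $e^+$ with its holes in $x\ge2$ equal to $C$ minus the $a_y$ westmost holes of each row $y$.
\item[(b)] If a run of $X^+$ ends at $e^+$, then a run of $X$ ends at $e$ with a hole set $C$ such that the final holes in $x\ge2$ form a subset of $C$ omitting at least $a_y$ holes of $C$ in each row $y$.
\end{enumerate}
\end{lemma}

\begin{figure}[htbp]
\centering
$\begin{array}{r|cccc}
 & -1 & 0 & 1 & 2\\ \hline
0 & \circ & J & \circ & e\\
-1 & \circ & \blacksquare & \blacksquare & \blacksquare\\
-2 & \circ & D & E & \blacksquare\\
-3 & \circ & \circ & \blacksquare & \blacksquare\\
-4 & \blacksquare & \blacksquare & \blacksquare & \blacksquare\\
-5 & \blacksquare & \blacksquare & \circ & \blacksquare\\
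-6 & \blacksquare & \blacksquare & \circ & \blacksquare
\end{array}$
\caption{The seal. The cells marked $\circ$, $J$, $E$, and $e$ are holes. The cell $D$ holds a block.}
\label{fig:seal}
\end{figure}

\begin{proof}
Put $W=2N+2$.
Let $y_1<\cdots<y_s$ be the rows with $a_y>0$, and put $y_0=-4$ and $y_{s+1}=h+1$.
Put $c_0=-W$ and $c_i=c_{i-1}+a_{y_i}$.
Add the following holes:
\begin{itemize}
\item the seal of Figure~\ref{fig:seal};
\item $W+1$ holes in row $-4$, immediately west of column $c_0$;
\item for $0\le i\le s$, a stack of $y_{i+1}-y_i$ \emph{guides} in column $c_i$, starting in row $h+2$;
\item with $x^*=-2W-2$, a further $c_s-x^*$ holes in row $h+1$, immediately west of column $x^*$;
\item a path from $(x^*,h+2)$ north past all guides and then west past all other holes, ending at $e^+$.
\end{itemize}
For (a), walk from $e$ around the seal to $(0,-3)$, north to $D$, east to $E$, south to row $-4$, and west to $c_0$.
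Climb each column $c_i$ from $y_i$ to $y_{i+1}$, stepping east in the rows $y_1,\ldots,y_s$.
Then go west to $x^*$ and follow the path.
It remains to prove (b).

\emph{The seal must be closed.}
Until it steps from $(1,-3)$ to $(1,-4)$, the agent stays in the box of $X$ and in $[-1,1]\times[-3,0]$, since no other ray leading out contains a hole.
That step and the first visit to $(1,-3)$ are southward moves that use up $(1,-5)$ and $(1,-6)$.
If $E$ were removed earlier, it could be restored only by wasting one of those two holes, so it is not removed.
Consequently $(1,-1)$ is not created before $E$ is visited, and $E$ is first entered from $D$.

The hole at $D$ is not created from the west, as that would remove $E$.
Before $D$, the cell $(0,-1)$ can be created only from $J$, by removing $(0,-3)$.
After that, neither $(0,-3)$ nor $D$ could be created.
So $D$ is created from the south, by removing $J$.
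At this time $t$, both $J$ and $(1,-1)$ are blocks.

Before $t$, the agent leaves and enters the box only at $e$.
From outside it can change the box only by removing $e$, which can never be restored.
So its moves inside the box form a run of $X$. Let $C$ be the holes of the box at its last visit to $e$ before $t$.

\emph{The seal holds.}
We claim that after $t$ the agent never enters $\{x\ge2\}\cup\{x\ge-1,\ y\ge1\}$.
Consider a first entry.
It is not northward, as columns $-1,0,1$ have no holes above row $0$.
In the rows $y\ge1$, each step that takes the agent east of $c_s$, and farther east than before, uses up a hole of the box.
So the agent stays in $x\le c_s+N\le-2$ there.
The only remaining entry is from $(1,0)$ onto a hole at $e$.
To reach $(1,0)$, the agent must first create $J$ or $(1,-1)$, and doing so removes $(1,0)$ or $e$.
The only way to restore $(1,0)$ is to remove $e$.
This proves the claim. Hence the half-plane $x\ge2$ only loses holes from $C$.

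\emph{The rows are counted.}
To get west of column $-2W-1$, the agent must reach row $h+1$.
Apply Lemma~\ref{lem:ascent} to the cells above row $-4$ in the columns $-2W-1,\ldots,-2$, whose holes are the $h+5$ guides.
A side entry above the front would have to come from the seal, in a row with no hole to the west, so there is none.
Each column $c_i$ is therefore used for exactly $y_{i+1}-y_i$ advances.
By part (b) of that lemma, the column never moves west.
So it changes from $c_{i-1}$ to $c_i$ in row $y_i$, and $a_{y_i}$ holes are pulled out of that row of the box.
\end{proof}

\begin{corollary}\label{cor:check}
Let $X$ be a configuration with streets.
Suppose the northeast corner $e$ of its bounding box is the only hole of its eastmost column, and this column is not a street.
Let $C^*$ be a set of street cells in that box, equal in number to the holes of $X$.
One can compute in polynomial time a \Pstar\ instance such that:
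\begin{enumerate}
\item[(a)] if a run of $X$ ends at $e$ with hole set $C^*$, then the instance is solvable;
\item[(b)] if the instance is solvable, then some run of $X$ moves only along streets and ends at $e$, with at least as many holes as $C^*$ in each street column.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply a reflected copy of Lemma~\ref{lem:checker} to columns, demanding from each street column its number of cells of $C^*$.
Apply it again to the result, now to rows, demanding from each street row of $X$ its number of remaining cells of $C^*$.
The last exit is the goal. Part (a) is immediate.
In (b), the two checkers find disjoint sets of holes on streets, and their sizes add up to the number of holes of $X$.
So Lemma~\ref{lem:streets} applies.
\end{proof}

\section{\Pstar\ is PSPACE-complete}\label{s:proof}

Fix a network from Lemma~\ref{lem:net}.
We build a configuration $X$, shown in Figure~\ref{fig:layout}, to which we apply Corollary~\ref{cor:check}.
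Let $n\ge k+2m$ be even and larger than a suitable absolute constant, and put $\Lambda=n^{12}$.
All constants in $O(\cdot)$ are absolute.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.8,font=\small]
\draw[very thick] (-2,0)--(-3,0)--(-3,0.8)--(-4.4,0.8)--(-4.4,2.1)--(-5.4,2.1)--(-5.4,2.7)--(-6,2.7)--(-6,5.2)--(-5.4,5.2)--(-5.4,5.6)--(-4.4,5.6)--(-4.4,6.5)--(-3,6.5)--(-3,6.8);
\draw[very thick] (2,0)--(3,0)--(3,1.2)--(4.4,1.2)--(4.4,1.6)--(5.4,1.6)--(5.4,3.1)--(6,3.1)--(6,3.7)--(5.4,3.7)--(5.4,4.6)--(4.4,4.6)--(4.4,4.95)--(3,4.95)--(3,5.6);
\draw[very thick] (-2,0)--(-2,-0.9)--(2,-0.9)--(2,0.15);
\draw[blue,dashed] (-4.2,0.8)--(-4.2,6.5) (5.2,1.6)--(5.2,4.6);
\draw[red,dashed] (-4.4,1.78)--(5.4,1.78) (-4.4,1.92)--(5.4,1.92);
\draw[thick,dotted] (2,0)--(0.5,0)--(0.5,0.8)--(0,0.8)--(0,1.2)--(0.5,1.2)--(0.5,1.6)--(0.9,1.6)--(0.9,2.1)--(0.3,2.1)--(0.3,4.6)--(0.7,4.6)--(0.7,6.5)--(0.2,6.5)--(0.2,7.4)--(6.3,7.4)--(6.3,7.7)--(7,7.7);
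\node[right] at (7,7.7) {$e$};
\node[above] at (3,7.4) {roof};
\node[left] at (0.3,3.6) {ladder};
\node[below] at (0,-0.9) {basement};
\node[right] at (-2,-0.45) {shaft};
\node[below] at (-2.6,0) {floor};
\node[above,red] at (-1.8,1.92) {token rows of a link};
\node[right,blue] at (-4.2,3.8) {bus $2$};
\node[left,blue] at (5.2,3.4) {bus $3$};
\node[above] at (-3.8,6.5) {ledge};
\node[left] at (-4.4,6.1) {riser};
\node[left] at (-3,0.35) {$v_1$};
\node[left] at (-4.4,1.3) {$v_2$};
\end{tikzpicture}
\caption{Schematic of $X$, not to scale. Solid lines are the walkway. Dashed lines consist almost entirely of blocks. The dotted line is the exit route.}
\label{fig:layout}
\end{figure}

\subsection{The construction}

\paragraph{Tiers}
From south to north, place a row called the \emph{floor}, then \emph{tiers} $L_1,\ldots,L_k$, then tiers $U_{k+2m},\ldots,U_0$.
We also write $L_0$ for the floor.
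The distance between $U_{i-1}$ and $U_i$ is $in^4$, and all other consecutive distances are $n^6$.
Tier $L_j$ \emph{carries} the lower link $\{j,j+1\}$, and tier $U_i$ carries the upper link whose ends have $\rho$-values $i$ and $i+1$, when these links exist.

Each tier consists of four rows $A,Y,Y',B$, listed northward in $L_j$ and southward in $U_i$.
The distance from $A$ to $Y$ is $3$ if the tier carries a pair link, and $n^3$ otherwise.
The distance from $Y$ to $Y'$ is $3$ if it carries a toll link, and $2$ otherwise.
The distance from $Y'$ to $B$ is $n^3$.
If the tier carries a link, then $Y$ and $Y'$ are the \emph{token rows} of that link.

\paragraph{Staircases}
There is a west \emph{half} and an east half.
Each has columns $v_1,\ldots,v_{k+1}$, called \emph{posts} and numbered away from the center, with $v_j$ and $v_{j+1}$ at distance $(k+1-j)n^8-1$.
Put $\sigma=0$ in the west and $\sigma=2m$ in the east.
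The \emph{active} posts are those with even index in the west and those with odd index in the east.

For $1\le j\le k$, two horizontal segments of holes, called \emph{ledges}, join $v_j$ to $v_{j+1}$: one in $L_j$ and one in $U_{j+\sigma}$.
They lie in row $B$ if $v_j$ is active and in row $A$ otherwise, so no two ledges share a row.
The end of a ledge on $v_j$ is its \emph{inner corner}, and the end on $v_{j+1}$ is its \emph{outer corner}.

Segments of holes on the posts, called \emph{risers}, join the ledges of a half into one path, its \emph{staircase}.
For $j\le k$, post $v_j$ has a lower riser from $L_{j-1}$ to $L_j$ and an upper riser from $U_{j+\sigma-1}$ to $U_{j+\sigma}$.
Post $v_{k+1}$ has one riser.
The staircase begins on $v_1$ at the floor and ends on $v_1$ in row $B$ of $U_\sigma$.
For $2\le j\le k$, a riser of an active post $v_j$ meets all four rows of both its tiers.

\paragraph{Buses and links}
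Bus $j$ of the network is the column four cells toward the center from the active post $v_j$.
If it holds $t$ tokens, it gets $t+1$ holes, stacked just north of the ledge it crosses in $L_{j-1}$.
The token rows of a link cross a riser at each end of the link.
Between these risers, each token row gets three holes, and an anchor is a fourth hole in the northern row.
None of these holes is at a crossing.
For a pair link, the tail's bus crosses the ledge in row $A$, three cells north of $Y$.

\paragraph{Floor and basement}
Two columns called \emph{shafts} lie $10\Lambda$ apart, each at distance $\Lambda$ from the post $v_1$ on its side.
The \emph{basement} is the row $\Lambda$ below the floor.
Put holes on the floor from each $v_1$ to its shaft, on the shafts from the floor to the basement, and on the basement between the shafts.
Together with the staircases, these form the \emph{walkway}. The agent starts at one of its crossings.
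Add one \emph{spare} hole in the east shaft, just above the floor.

\paragraph{Ladder and roof}
Let $y_1<\cdots<y_s$ be the token rows and the rows containing ledges.
Let $y_0$ be the floor, and let $y_{s+1}$, the \emph{roof}, be the row $n^{11}$ above $U_0$.
For $1\le i\le s$, row $y_i$ has a side and an even \emph{demand} $d_i$.
For a ledge row, these are the side of the ledge and its number of cells.
For a token row, the side is east. The demand is $4$ for the northern row of each free or toll link and for both rows of $f$ and $g$, and $2$ otherwise.

Let $c_0$ be the column $2\Lambda$ west of the east shaft, and obtain $c_i$ by moving $d_i$ cells from $c_{i-1}$ toward the side of $y_i$.
For $0\le i\le s$, put holes in column $c_i$ in the rows $y_i+1,\ldots,y_{i+1}$, but raise the last one by one cell if $y_{i+1}$ is a token row.
These holes form the \emph{ladder}.
It has width $O(n^{10})$ and has $y_{s+1}-y_0=O(n^{11})$ holes.
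It has no hole in a token row.
It has exactly one in each ledge row, which splits that row into a \emph{live part} containing the ledge and a \emph{dead part}.

Finally, let $x_e$ be the column two cells east of the east half.
Put $x_e-c_s$ holes on the roof, immediately east of $x_e$.
Add a path of holes that starts just above the roof in column $x_e$, goes one cell north, and goes east past all other holes to a cell $e$.

The streets are the basement, the rows $y_0,\ldots,y_{s+1}$, the row of $e$, and the posts, buses, shafts, columns $c_i$, and column $x_e$.
There are $O(n)$ of them, and no two parallel ones are adjacent.

\subsection{The intended solution}

To \emph{dig} a token row from one side, step into it from the riser once for each hole it has between the risers.
If it has four, the agent ends on the bus.
To \emph{collect} a bus, step into it from the ledge at its south end once for each hole it has between the ledges.
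This stacks those holes at the south end.
After each operation the agent returns to the walkway.

\paragraph{Transfers}
For a free or toll link, dig the northern row from the source side, and continue south along the bus to the southern row.
This takes two or three holes from the bus, so it is possible with one or two tokens, respectively.
Next, take one step into the northern row from the other side, which pulls the anchor off the bus.
Dig the southern row from that side, and collect both buses.

For a pair link, go three steps south from the ledge along the tail's bus, reaching $Y$.
Dig $Y$ from the head side and collect the tail's bus.
Dig $Y$ from the tail side and continue two steps south to $Y'$.
Then dig both rows from the head side and collect both buses.

To move a token onto $f$ or $g$, perform a transfer but leave the token in the southern row. Pull it off the bus by one step from the other side, and collect the source bus.

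\paragraph{Leaving}
Once the final state is reached, dig every token row from the east.
From the top of the west shaft, go $\Lambda$ steps east along the floor, and come back.
Cross the basement and climb the east shaft, using the spare hole to restore its top.
Go $2\Lambda$ steps west to $c_0$. This leaves the floor holes on both posts $v_1$ in place.
Climb the ladder, taking $d_i$ steps sideways in row $y_i$, and follow the roof to $x_e$ and the path to $e$.

The resulting hole set $C^*$ depends only on the final state, and it can be computed in polynomial time.
Our \Pstar\ instance is the one that Corollary~\ref{cor:check} gives for $X$ and $C^*$.
By Lemma~\ref{lem:net}(a), it is solvable if the Subway Shuffle instance is.

\subsection{Excluding unintended solutions}

For the converse, fix a run of $X$ as in Corollary~\ref{cor:check}(b).
The \emph{exterior} consists of the cells on the far side of a staircase: north of it, south of it, or farther from the center in one of its rows.
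Until the agent reaches the roof, a ray that enters the exterior below the roof meets no hole there, so the agent stays out of the exterior.
Let $t_1$ be the first time the agent stands on the floor in a column $c_i$.

\begin{lemma}\label{lem:ladder}
The time $t_1$ exists.
Before $t_1$, no ladder hole is pulled, and no crossing above the floor on a shaft or a column $c_i$ is visited.
After $t_1$, the agent visits no crossing on a post or bus except on the roof, and it pulls at least $d_i$ holes along row $y_i$ out of the half on the side of $y_i$.
\end{lemma}
\begin{proof}
The halves start with $O(n^{10})$ holes.
As long as no crossing above the floor on a shaft or a column $c_i$ has been visited, they can gain only the $O(n)$ ladder holes in ledge rows.
So no row of a tier can be traversed from $v_1$ to a shaft.
The rays north from the tops of the shafts have at most one hole, and the rays north from the basement in the columns $c_i$ have fewer than $\Lambda$.
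By Lemma~\ref{lem:gaps}, the agent first gets to any of these crossings, or to the floor in a column $c_i$, by traversing the floor from a shaft.
The roof can first be entered only along a column $c_i$, so $t_1$ exists.

Before $t_1$, the floor can gain only the spare hole, so it has at most $2\Lambda+3$ holes.
The traversal ending at $t_1$ has length at least $2\Lambda-O(n^{10})$.
Hence, at $t_1$, each horizontal ray from a shaft toward its half has $O(n^{10})$ holes, as does each ray south from the roof along a post or bus.
The gaps starting these rays have length at least $n^{11}$.
By Lemma~\ref{lem:gaps}(b), no crossing on a post or bus is visited again, except on the roof.
The same count shows that, before reaching the roof, the agent cannot get from the ladder to a shaft along a row of a tier.

So Lemma~\ref{lem:ascent} applies from $t_1$ to the cells above the floor strictly between the shafts.
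The agent has not been there before $t_1$, so the only holes there are ladder holes.
All of them are needed, and thus none was pulled earlier.
Suppose the front has reached $y_i$, having used the holes assigned to $c_0,\ldots,c_{i-1}$.
The one hole left in row $y_i+1$ is in column $c_i$, so the front leaves $y_i$ in that column.
It cannot change column before the next street $y_{i+1}$, so it uses exactly the holes assigned to $c_i$.
By induction it moves from $c_{i-1}$ to $c_i$ in row $y_i$, and Lemma~\ref{lem:ascent}(b) gives the demands.
\end{proof}

We now study the run up to $t_1$.
The \emph{pool} consists of the cells of buses, token rows, and dead parts that lie on no post and no live part.
Every hole of the two halves lies on a live part, on a post, or in the pool.
The total number of these holes never increases before $t_1$, and it drops by at most two, when the floor holes on the posts $v_1$ are pulled away.

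At $t_1$, each live part has at least its initial number of holes, by Lemma~\ref{lem:ladder}.
Each post has at least its initial number minus $O(1)$, because $C^*$ lacks only its corners and after $t_1$ it can gain only its roof crossing.
The pool starts with $O(n)$ holes, and there are $O(n^2)$ crossings. Therefore
\begin{equation}\label{eq:t1}
\text{at $t_1$, the pool has $O(n^2)$ holes, and each post exceeds its initial count by at most $O(n^2)$.}
\end{equation}

\paragraph{Legal gaps}
Call the following gaps \emph{legal}:
\begin{enumerate}
\item the gaps of the walkway, and the gap of the floor traversed at $t_1$;
\item the gaps of a post inside a tier in which that post has an inner corner;
\item the gaps of length at most $4$ that lie on a bus or join it to its post, in a tier met by a riser of that post.
\end{enumerate}
They form a connected graph, the \emph{core}.
The legal gaps of a bus are those from $Y$ to $Y'$ and, for a pair link, from $A$ to $Y$.
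In particular, no legal gap of a bus ends in a row $B$.
The following properties can now be read off from the construction.
\begin{enumerate}
\item[(P1)] If a legal gap of a bus, token row, or dead part ends on a post or live part, then the street continues from that end into the exterior.
\item[(P2)] If a legal gap of a post ends on a live part, then either that end is an inner corner or the post continues from it into the exterior.
\item[(P3)] Deleting an inner corner from the core separates the horizontal gaps at that corner from the vertical ones. The gap of a lower riser that joins its two tiers is a bridge of the core.
\end{enumerate}

\begin{lemma}\label{lem:core}
Up to $t_1$, the agent traverses only legal gaps.
\end{lemma}
\begin{proof}
Let $t_0$ be the last time up to $t_1$ at which a traversal of another gap ends, or $0$ if there is none.
From $t_0$ the agent reaches the floor by legal gaps, so it is on the core at $t_0$.
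We first determine how holes can move during $[t_0,t_1]$.

\emph{The pool never loses a hole.}
A loss would create a hole on a post or live part by a move along a bus, token row, or dead part.
By Lemma~\ref{lem:gaps}(a), that move completes a legal traversal, and by (P1) it has no hole to pull.

\emph{A live part gains only what it lent.}
It gains or loses holes only through vertical moves.
By (P1) and (P2), it gains only at its inner corner $z$.
If $z$ is removed by a horizontal move, then by (P3) the next move creating $z$ is also horizontal.
So between any two gains there is a loss at $z$, and the net gain over the interval is at most one.

\emph{A post loses $O(n^2)$ holes.}
Holes pulled from it along token rows or dead parts enter the pool and stay there, so by \eqref{eq:t1} there are $O(n^2)$ of them.
At a crossing with a live part, a hole removed horizontally is next created, if ever, by a horizontal move, by (P2) and (P3).
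So the net loss at each of these $O(n)$ crossings is at most one.

Combining these facts with the counts at $t_1$ gives the following bounds at $t_0$.
Each bus, token row, and dead part has $O(n^2)$ holes.
Each post exceeds its initial count by at most $O(n^2)$.
Each live part is at most one below its initial count, and the posts and pool start with $O(n^7)$ holes in total, so no live part exceeds its initial count by more than $O(n^7)$.

Suppose $t_0>0$. The gap just traversed is full of holes, is not legal, and has an end on the core.
On a bus, token row, or dead part, such a gap has length at least $n^3$, which is too long.
On the live part of a ledge from $v_j$ to $v_{j+1}$, it leads from $v_j$ or its bus toward the center.
Its length is then at least $(k+2-j)n^8-5$, whereas the live part has at most $(k+1-j)n^8+O(n^7)$ holes.

So the gap lies on a post $v_j$ with $j\le k$, between its two risers, and leaves a tier containing an inner corner of $v_j$.
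Its length is at least $(j+\sigma+1)n^4$.
To reach the floor, the agent must still traverse the bridge on the lower riser of $v_j$ southward, by (P3).
By Lemma~\ref{lem:gaps}(b), at least $n^6$ holes of $v_j$ lie south of the north end of that bridge at $t_0$.
These are distinct from the holes of the gap just traversed.
So $v_j$ has at least $n^6+(j+\sigma+1)n^4$ holes.
It started with $n^6+(j+\sigma)n^4+O(n^3)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:closed}
Up to $t_1$, no hole enters or leaves the pool. At $t_1$, each token row $y_i$ contains at least $d_i$ pool holes.
\end{lemma}
\begin{proof}
The facts in the last proof now hold from time $0$, so no hole leaves the pool.
Each inner corner starts as a hole, so every gain of a live part follows its own loss at that corner.
At $t_1$, a live part therefore has exactly its initial number of holes, and it has lost none to a bus.
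By Lemma~\ref{lem:ladder}, all of these holes are pulled out of the half afterward.

Let $V$ be the set of cells below the roof that lie on posts but not on live parts.
At $t_1$, the number of holes in $V$ is at most its initial value minus the gain of the pool.
At the end of the run, the posts contain only holes that were in $V$ at $t_1$, and roof crossings.
The latter occur only in the east half, since the roof never has a hole west of the ladder.
But on the posts, $C^*$ contains every initial hole of $V$ and every east roof crossing, and the run ends with at least that many holes there.
So the pool gained nothing, and no hole of $V$ is pulled off its post after $t_1$.
The demands of the token rows are thus met by pool holes.
\end{proof}

\paragraph{Reading off the tokens}
Call a pool hole \emph{plain} if it is not at a crossing.
A token row loses a plain hole only when a move along it creates a hole at a crossing.
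That move completes a legal gap of length $4$, so the row always keeps at least three plain holes.
In the same way, a bus always keeps at least one.
The tokens of a bus are its plain holes in excess of one.
The tokens of a link are the plain holes of its rows in excess of three each, together with the holes where these rows cross its two buses.
By Lemma~\ref{lem:core}, holes are never created where they cross other buses.

By Lemma~\ref{lem:closed}, moves along token rows and posts do not change these counts.
Pulling a hole along a bus from a crossing with a token row is (M1).
If the hole is pulled directly into another crossing, we regard this as (M1) followed by a second token move.

Now suppose a move along a bus creates a hole on a token row.
It completes a legal gap of length $\gamma\in\{2,3\}$, whose $\gamma-1$ interior cells are plain holes.
Counting the pulled hole, the bus held at least $\gamma-1$ tokens.
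If the gap joins $Y$ and $Y'$, its starting end is a token of the link, and the move is (M2).
Otherwise the link is a pair link and the gap starts in row $A$.
On the tail side this is (M3). On the head side, it requires a pool hole on a dead part.

In particular, an empty free or toll link stays empty.
By Lemma~\ref{lem:closed}, every such link has a token at $t_1$, so every state up to $t_1$ is intact.
The first pool hole on a dead part would have to be created by traversing the head's bus from $Y$ to $A$.
This requires a token on the pair link and two on its head, which Lemma~\ref{lem:net}(c) forbids.
So the run up to $t_1$ is a run of the network.

It ends in an intact state, and by Lemma~\ref{lem:closed} both $f$ and $g$ hold at least two tokens.
By Lemma~\ref{lem:net}(b), the Subway Shuffle instance is solvable.
The board has polynomial size, and \Pstar\ is in PSPACE, so \Pstar\ is PSPACE-complete. $\square$

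\section{Discussion}

Theorem~\ref{thm:main} completes the classification of Push-$k$, with and without fixed blocks.
We have not tried to reduce the degree of the polynomial, which is large.

The proof is by hand and has not been checked by machine.
Its main steps compare counts along entire rows and columns, so they are not finite gadget equivalences of the kind verified in~\cite{dl}.
Corollary~\ref{cor:check} does not depend on the rest of the reduction, and it may help with other problems in which walls are unavailable.
Two questions that we leave open are whether \Pstar\ remains PSPACE-complete on boards of constant height, and whether these methods extend to PushPush-\textasteriskcentered, where pushed blocks slide as far as they can.

\end{document}
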